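\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\newcommand{\bb}{\mathbb}
\newcommand{\ms}{\mathscr}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\pth}[1]{\langle #1 \rangle}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\title{Explicit disconnected flip graphs for a zonotope and a product of two simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Liu's theorems that a three-dimensional zonotope and the product $\Delta^4 \times \Delta^n$ can have disconnected flip graphs. The construction is deterministic. The zonotope has $42$ generators, and the result for the product holds for every $n \ge 269$.
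\end{abstract}

\section{Introduction}

Refinement is a partial order on the subdivisions of a polytope, and likewise on the zonotopal tilings of a zonotope. The finest ones are called \emph{triangulations} and \emph{tight tilings}. Two of them differ by a \emph{flip} when they are the only proper refinements of a third subdivision or tiling, and this adjacency defines the \emph{flip graph}.

Flips connect the tight tilings of any two-dimensional zonotope \cite{Ken93} and of any cyclic zonotope \cite{Zie93}. Answering a question of Reiner \cite{Rei99}, Liu \cite{Liu18} showed that they fail to do so for the three-dimensional permutohedron with each generator repeated $2N+1$ times, where $N \ge 48$. His tiling is random. We replace the random choices by a rule of period four and obtain the same conclusion for all $N \ge 3$ (Theorem~\ref{main1}).

For products of simplices, the flip graph is connected for $\Delta^2 \times \Delta^n$ by Santos \cite{San05} and for $\Delta^3 \times \Delta^n$ by Liu \cite{Liu20}. The main result of \cite{Liu18} is that it is disconnected for $\Delta^4 \times \Delta^n$ once $n$ is about $4 \cdot 10^4$. That proof places sixty copies of the random tiling in a second regular subdivision, classifies the cells of this subdivision, and joins copies that share a generator by a ``pseudoproduct'' of triangulations, which takes a long case analysis to justify. We prove the result for all $n \ge 269$ (Theorem~\ref{main2}) without these steps. The new observation is that the simplices which stop the copies from interfering with each other can be put just \emph{outside} the range of the generators they control. No generator then has to be shared, and five copies in general position suffice. A single construction, which picks a direction for each cycle of a graph, supplies the triangulations for both theorems.

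We owe a good deal to \cite{Liu18}: the zonotope and its coarse subdivision, the eight local orientations and the operation of reversing two triangles, the local obstruction to a flip (Proposition~\ref{block}), and the idea that a copy in one facet of $\Delta^4$ can protect the copies in the others. Everything we need from that paper is proved here. Liu later adapted the random tiling to disprove the extension space conjecture, and with it the generalized Baues conjecture for zonotopes \cite{LiuExt}. We do not treat that problem.

Sections 2 and 3 set up notation for triangulations and for zonotopes of graphs. The zonotope is treated in Section 4 and the product in Section 5. Three short proofs are deferred to the appendix, Section 6.

\section{Triangulations of a product of two simplices}

The general facts recalled in this section can be found in \cite{DRS}.

\subsection{Triangulations}

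Let $A$ be the vertex set of a polytope. We view the cells of a subdivision of $A$ as subsets of $A$, so a triangulation is a simplicial complex on $A$. The simplices of a triangulation that lie in a face of $A$ triangulate that face. Triangulations of the maximal cells of a subdivision that agree on common faces form a triangulation of $A$. Finally, any triangulation of a subset of $A$ extends to a triangulation of $A$, by \emph{placing} the remaining points one at a time \cite[Section 4.3]{DRS}.

\subsection{Flips}

A \emph{circuit} $X$ is a minimal affinely dependent set. The signs in its dependence split it into two \emph{halves} $X^+$ and $X^-$, whose convex hulls meet. Hence
\begin{equation} \label{halves}
\text{no triangulation contains both halves of a circuit.}
\end{equation}
Let $\ms T_X^\pm$ be the complex of subsets of $X$ that do not contain $X^\pm$. Suppose that a triangulation $\ms T$ contains $\ms T_X^+$, and that the maximal simplices of $\ms T_X^+$ all have the same link $\ms L$ in $\ms T$. Replacing the join $\ms T_X^+ * \ms L$ by $\ms T_X^- * \ms L$ is then a flip, and every flip has this form \cite[Section 4.4]{DRS}. We say that this is a flip \emph{at} $P$ if $P$ is one of the maximal simplices of $\ms T_X^+$, that is, $X$ with one point of $X^+$ deleted.

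\subsection{Rows and columns}

The vertices of a product of two simplices are pairs $(i,f)$, where $i$ is a vertex of the first factor and $f$ is a vertex of the second. We call $i$ a \emph{row}, $f$ a \emph{column}, and $(i,f)$ a \emph{point}. From now on $A$ is a set of such points.

We regard a set of points as a bipartite graph without isolated vertices, in which $(i,f)$ joins $i$ to $f$. The simplices are then the forests, the circuits are the cycles, and the halves of a circuit are its two perfect matchings \cite[Section 6.2]{DRS}. A path is written by listing its vertices; for example, $\pth{i,f,j,g} = \{(i,f),(j,f),(j,g)\}$ is a path of length $3$. If there is a flip at $P$, then $P$ is a path of odd length at least $3$. The circuit $X$ is obtained by joining the ends of $P$, and $X^-$ consists of the first, third, \dots\ points of $P$.

The next two facts are versions of \cite[Propositions 6.1 and 6.2]{Liu18}. See the appendix for their proofs.

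\begin{prop} \label{trees}
Let $\ms T$ be a triangulation of $A$, and let $\sigma \in \ms T$ be a tree.
\begin{enumerate}
\item Let $v$ be a row or column outside $\sigma$ that is adjacent in $A$ to a vertex of $\sigma$. Then $\sigma \cup \{p\} \in \ms T$ for some point $p$ joining $v$ to a vertex of $\sigma$. We call this \emph{attaching} $v$.
\item A flip of $\ms T$ on $(X^+,X^-)$ removes $\sigma$ if and only if $X^- \subseteq \sigma$. In that case it is a flip at a path contained in $\sigma$; in particular, $\sigma$ contains all but one point of $X$.
\end{enumerate}
\end{prop}

\subsection{Regular subdivisions}

Heights $\omega : A \to \bb R$ define a \emph{regular} subdivision $\ms S_A^\omega$. Its cells are the sets on which $\omega$ agrees with an affine function that nowhere exceeds $\omega$. Call a half of a circuit of $A$ \emph{heavy} if its total height is strictly larger than that of the other half. The following description is standard; the appendix recalls the argument.

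\begin{prop} \label{regular}
Every maximal cell of $\ms S_A^\omega$ has the form
\[
C(y) = \{ (i,f) \in A : \omega(i,f) - y_i \le \omega(j,f) - y_j \text{ for all } (j,f) \in A \}
\]
for some real numbers $y_i$. A subset of $A$ lies in a cell if and only if it contains no heavy half. In particular, if every circuit has a heavy half, then the sets containing no heavy half form a triangulation of $A$.
\end{prop}

\section{Zonotopes of graphs}

\subsection{The Cayley embedding}

Let $H$ be a loopless graph on $[m]$, with parallel edges allowed, and let $u_1, \dots, u_m$ be the standard basis of $\bb R^m$. The \emph{zonotope of $H$} is the Minkowski sum of one segment $[u_i,u_j]$ for each edge with ends $i,j$. As in \cite{Liu18}, its tilings are the mixed subdivisions of this sum. Take the vertices of $H$ as rows and the edges of $H$ as columns, and put
\[
\Pi(H) := \{ (i,f) : i \text{ is an end of } f \}.
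\]
By the Cayley trick \cite{HRS00}, the poset of tilings of the zonotope is isomorphic to the poset of subdivisions of $\Pi(H)$. The two flip graphs are therefore the same, and we work with $\Pi(H)$.

The circuits of $\Pi(H)$ correspond to the cycles of $H$, including those of length $2$. For a directed cycle $Z$, the halves of its circuit $X_Z$ are the \emph{head set} and the \emph{tail set}
\[
X_Z^+ := \{ (j,f) : Z \text{ enters } j \text{ along } f \}, \qquad
X_Z^- := \{ (i,f) : Z \text{ leaves } i \text{ along } f \}.
\]
A directed triangle $Z$ has three \emph{hooks}, each obtained from $X_Z$ by deleting a point of the head set. Each hook contains the tail set. For example, deleting $(j,f)$ shows that
\begin{equation} \label{hook}
\pth{f,i,a,k,b,j} \quad \text{is a hook of} \quad i \xrightarrow{f} j \xrightarrow{b} k \xrightarrow{a} i .
\end{equation}

\subsection{An obstruction to flips}

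Suppose that $\Pi(H) \subseteq A$.

\begin{defn}
A triangulation of $A$ is \emph{sorted} if it contains no pair $\{(j,f),(i,g)\}$ in which $f$ is an edge of $H$ with ends $i,j$, and $g$ is an edge of $H$ incident to $j$ but not to $i$.
\end{defn}

Every triangulation of $\Pi(H)$ itself is sorted, because $(i,g) \notin \Pi(H)$. The following form of \cite[Proposition 6.4]{Liu18} is proved in the appendix.

\begin{prop} \label{block}
Let $i,j,k,l$ be distinct vertices of $H$. Let $a,b,c,d,e$ be edges with ends $ik$, $jk$, $il$, $jl$, $kl$, respectively, and let $f$ be an edge incident to $i$ but not to $k$ or $l$. Suppose that a sorted triangulation $\ms T$ of $A$ contains the path $\pth{f,i,c,l,d,j}$ and the tail sets of
\[
j \xrightarrow{b} k \xrightarrow{e} l \xrightarrow{d} j
\qquad \text{and} \qquad
k \xrightarrow{a} i \xrightarrow{c} l \xrightarrow{e} k .
\]
Then $\ms T$ has no flip at $\pth{f,i,a,k,b,j}$.
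\end{prop}

The second end of $f$ need not be $j$. We use this freedom in Section 5.

\section{The zonotope}

\subsection{A periodic orientation of triangles}

An \emph{orientation} is a choice of a cyclic order $(ijk)$ on each three-element subset of $[4]$. Two opposite orientations come from the boundary of a tetrahedron. For any ordering $i,j,k,l$ of $[4]$, one of these two is
\begin{equation} \label{boundary}
\{ (ikj), (ijl), (jkl), (kil) \}.
\end{equation}
An orientation is \emph{odd} if it shares an odd number of cyclic orders with one, and hence with each, boundary orientation. It then differs from one of them on a single triple, so it has the form
\begin{equation} \label{odd}
\{ (ijk), (ijl), (jkl), (kil) \}
\end{equation}
for a unique $(ijk)$.

For $x \in \bb Z^4$, define residues $\beta_{ij} = \beta_{ji}$ modulo $2$ by
\begin{equation} \label{beta}
\begin{aligned}
\beta_{12} &= 0, & \beta_{34} &= 0, \\
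\beta_{13} &= x_1 - x_3, & \beta_{24} &= x_2 - x_4, \\
\beta_{14} &= \lfloor (x_1 - x_4)/2 \rfloor, \qquad & \beta_{23} &= \lfloor (x_2 - x_3)/2 \rfloor .
\end{aligned}
\end{equation}
Start from the odd orientation $\{(123),(124),(234),(314)\}$. For each pair $\{i,j\}$ with $\beta_{ij} = 1$, reverse both triples containing that pair. Call the result $O(x)$. Each step reverses two triples, so $O(x)$ is odd.

\begin{prop} \label{periodic}
Let $i,j,k,l$ be any ordering of $[4]$.
\begin{enumerate}
\item The cyclic order of $\{i,j,k\}$ in $O(x)$ depends only on the differences between $x_i,x_j,x_k$.
\item Fix $x_i,x_j,x_k$. Among any four consecutive integers there is a value of $x_l$ for which $(jkl),(kil) \in O(x)$. For this value, $(ijk) \in O(x)$ implies $(ijl) \in O(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
The triple $\{i,j,k\}$ ends up reversed exactly when $\beta_{ij} + \beta_{jk} + \beta_{ki} = 1$. This gives part 1.

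The residues $\beta_{il}, \beta_{jl}, \beta_{kl}$ come from three different lines of \eqref{beta}. As functions of $x_l$, one is constant, one changes whenever $x_l$ increases by $1$, and one changes whenever $x_l$ increases by $2$. On four consecutive integers the last two therefore take all four pairs of values. So $(\beta_{il}, \beta_{jl}, \beta_{kl})$ runs through all four classes modulo $(1,1,1)$, and $(\beta_{jl} + \beta_{kl},\, \beta_{kl} + \beta_{il})$ takes all four values. We can thus prescribe the cyclic orders of $\{j,k,l\}$ and $\{k,i,l\}$. The last claim holds because $O(x)$ has an odd number of members in \eqref{boundary}.
\end{proof}

Write $O(x)$ in the form \eqref{odd}. Let $\eta_x$ be the antisymmetric function on pairs with
\[
\eta_x(i,j) = \eta_x(j,k) = \eta_x(k,i) = 1
\]
that vanishes on pairs containing $l$. Its sum around any triangle of $O(x)$ is positive, and its sum around any $4$-cycle is $\pm 2$.

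\subsection{A set of tilings closed under flips}

Fix $N \ge 3$. Let $B$ be the graph on $[4]$ in which each pair $i,j$ is joined by $2N+1$ edges $f_{ij}^r = f_{ji}^{-r}$, for $-N \le r \le N$. The edge $f_{ij}^r$ has \emph{label} $r$ when traversed from $i$ to $j$. The zonotope of $B$ is the three-dimensional permutohedron with each generator repeated $2N+1$ times.

\begin{thm} \label{main1}
For every $N \ge 3$, the zonotope of $B$ has a disconnected flip graph.
\end{thm}

For $x \in \bb Z^4$, let $B(x)$ be the simple subgraph formed by the edges $f_{ij}^{x_j - x_i}$ with $\abs{x_j - x_i} \le N$. One may picture $f_{ij}^r$ as the plane $x_j - x_i = r$, and $B(x)$ as the set of planes through $x$. A directed triangle of $B(x)$ is \emph{marked} if its cyclic order belongs to $O(x)$. By Proposition~\ref{periodic}(1), this does not depend on which $B(x)$ containing the triangle we use. Let $\ms C(B)$ be the set of all hooks of marked triangles.

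A \emph{block} is a copy of $B$, with its labels and marked triangles, on any four vertices. We state the next two results for blocks inside larger graphs, so that they also apply in Section 5.

\begin{lem} \label{closed1}
Let $B$ be a block contained in $H$, and let $\Pi(H) \subseteq A$. A sorted triangulation of $A$ that contains $\ms C(B)$ has no flip at a member of $\ms C(B)$.
\end{lem}

\begin{proof}
Write the member as in \eqref{hook}, with its triangle in $B(x)$ and $(ijk) \in O(x)$. Let $l$ be the fourth vertex of $B$. The numbers $x_i,x_j,x_k$ lie in a set of $N+1 \ge 4$ consecutive integers. By Proposition~\ref{periodic}, we can change $x_l$ to a value in this set for which $(ijl),(jkl),(kil) \in O(x)$. Now $B(x)$ is a complete graph, and these three triangles in it are marked. Their hooks supply the path and the two tail sets required by Proposition~\ref{block}.
\end{proof}

\subsection{Construction of a tiling}

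\begin{prop} \label{construct}
Let $H$ be an edge-disjoint union of blocks. Then some triangulation of $\Pi(H)$ contains the hooks of all marked triangles, and also the hooks of all directed triangles whose labels have positive sum.
\end{prop}

\begin{proof}
For each block $B$ and each of its vertices $i$, choose $0 < \epsilon_{B,i} < 1/3$, so that these numbers together with $1$ are linearly independent over $\bb Q$. Give the edge $f = f_{ij}^r$ of $B$, traversed from $i$ to $j$, the \emph{weight}
\[
r + \epsilon_{B,j} - \epsilon_{B,i},
\]
and choose heights $\omega$ on $\Pi(H)$ for which $\omega(j,f) - \omega(i,f)$ equals this weight. The total weight $w(Z)$ of a directed cycle is then the height of $X_Z^+$ minus the height of $X_Z^-$. A triangle with positive label sum has positive weight.

Suppose that $w(Z) = 0$. For the $\epsilon_{B,i}$ to cancel, $Z$ must enter and leave each vertex in the same block. So $Z$ lies in one block $B$, and its labels sum to zero. Hence $Z$ lies in some $B(x)$ and has length $3$ or $4$. The sum $\eta_x(Z)$ of $\eta_x$ around $Z$ is nonzero. Since $Z$ determines the differences of $x$ on its vertices, Proposition~\ref{periodic}(1) shows that the sign of $\eta_x(Z)$ does not depend on the choice of $x$.

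Call $Z$ \emph{positive} if $w(Z) > 0$, or if $w(Z) = 0$ and $\eta_x(Z) > 0$. Every cycle has exactly one positive direction. Define
\[
\ms T := \{ \sigma \subseteq \Pi(H) : \sigma \text{ contains the head set of no positive cycle} \}.
\]
The triangles in the statement are positive, and the columns of a hook form only one cycle, so $\ms T$ contains the required hooks. It remains to show that $\ms T$ is a triangulation.\footnote{Describing a triangulation of $\Pi(H)$ by directions on cycles is a known device; see \cite{San02} and \cite{Din23}.}

By Proposition~\ref{regular}, each member of $\ms T$ lies in a maximal cell $C = C(y)$ of $\ms S_{\Pi(H)}^\omega$. It suffices to show that the members of $\ms T$ inside each such $C$ triangulate $C$. These triangulations then agree on common faces, being restrictions of the same collection.

For an edge $f$ traversed from $i$ to $j$, we have $(j,f) \in C$ exactly when its weight is at most $y_j - y_i$. Both points of $f$ lie in $C$ exactly when equality holds. Summing around a cycle gives two facts:
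\begin{enumerate} \renewcommand{\labelenumi}{(\alph{enumi})}
\item If $X_Z \subseteq C$, then $w(Z) = 0$.
\item If $Z$ is positive and $X_Z^+ \subseteq C$, then $X_Z \subseteq C$.
\end{enumerate}
For each block $B$, define $x^B$ by $x_i^B := \lfloor y_i - \epsilon_{B,i} \rfloor$. If both points of the edge $f_{ij}^r$ of $B$ lie in $C$, then $x_j^B - x_i^B = r$. So by (a), every cycle whose circuit lies in $C$ is contained in some $B(x^B)$. Choose new heights $\omega'$ with
\[
\omega'(j,f) - \omega'(i,f) = \eta_{x^B}(i,j)
\]
for every block $B$ and every edge $f$ of $B$ with ends $i,j$. For these heights every circuit in $C$ has a heavy half, namely the head set of its positive direction. By (b), the members of $\ms T$ inside $C$ are exactly the subsets of $C$ containing none of these halves. They triangulate $C$ by Proposition~\ref{regular}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
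Consider the triangulations of $\Pi(B)$ that contain $\ms C(B)$. Proposition~\ref{construct} provides one. Not every triangulation is of this kind: extend the head set of a marked triangle to a triangulation by placing, and apply \eqref{halves}.

Suppose that a flip of such a triangulation removes a hook $\sigma \in \ms C(B)$. By Proposition~\ref{trees}(2), it is a flip at a subpath of $\sigma$. The only cycle of $B$ among the columns of $\sigma$ uses all three of them, so this subpath is $\sigma$ itself. This contradicts Lemma~\ref{closed1}. Our triangulations thus form a nonempty proper subset closed under flips.
\end{proof}

\section{The product of two simplices}

\subsection{A set of triangulations closed under flips}

\begin{thm} \label{main2}
For every $n \ge 269$, the product $\Delta^4 \times \Delta^n$ has a disconnected flip graph.
\end{thm}

Take $N = 4$. For each $m \in [5]$, put a block $B_m$ on the vertices $[5] \setminus \{m\}$, and let $H$ be the edge-disjoint union of these five blocks. It has $5 \cdot 6 \cdot 9 = 270$ edges. Identify them with $270$ of the $n+1$ columns of $A := \Delta^4 \times \Delta^n$, so that $\Pi(H) \subseteq A$.

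In $A$, a hook might be removed by a flip at a subpath of length $3$. One more family of paths rules this out.

\begin{defn} \label{barrier}
Let $i,j,k,l,m$ be any ordering of $[5]$. Let $x$ be an integer vector with
\[
x_i = 5, \qquad x_j = 0, \qquad 1 \le x_k, x_l \le 4,
\]
so that $B_m(x)$ has an edge for every pair of its vertices except $ij$. Let $a$ and $b$ be its edges with ends $ik$ and $jk$. For any edges $f$ and $g$ of $H$ with ends $ij$ and $jm$, respectively, the path
\[
\pth{f,i,a,k,b,j,g}
\]
is called a \emph{barrier}.
\end{defn}

Let $\ms C$ consist of all barriers and all members of $\ms C(B_1), \dots, \ms C(B_5)$.

\begin{lem} \label{closed2}
The set of triangulations of $A$ containing $\ms C$ is closed under flips.
\end{lem}

\begin{proof}
Let $\ms T \supseteq \ms C$ be a triangulation. Take any distinct $i,j,m$ and any edges $f,g$ of $H$ with ends $ij$ and $jm$. Some barrier contains $(i,f)$ and $(j,g)$ but neither $(j,f)$ nor $(i,g)$. This has two consequences. By \eqref{halves}, $\{(j,f),(i,g)\} \notin \ms T$, so $\ms T$ is sorted. By Proposition~\ref{trees}(2) applied to the barrier,
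\begin{equation} \label{nosquare}
\ms T \text{ has no flip at } \pth{i,f,j,g}.
\end{equation}

Now suppose that a flip of $\ms T$ removes some $\sigma \in \ms C$. By Proposition~\ref{trees}(2), it is a flip at a subpath $P$ of $\sigma$, of length $3$ or $5$.

\medskip
\emph{Case 1: $P$ has length $3$.} We have $\sigma \subseteq \Pi(H)$, and no two columns of $\sigma$ are parallel edges of $H$. So $P$ has the form excluded by \eqref{nosquare}.

\medskip
\emph{Case 2: $P$ has length $5$ and $\sigma$ is a hook.} Then $P = \sigma$, which contradicts Lemma~\ref{closed1}.

\medskip
\emph{Case 3: $P$ has length $5$ and $\sigma$ is a barrier.} In the notation of Definition~\ref{barrier}, $P$ is $\pth{f,i,a,k,b,j}$ or $\pth{g,j,b,k,a,i}$. We may vary $x_l$ in $\{1,2,3,4\}$ without changing $\sigma$. For each value, if $c$ and $d$ are the edges $il$ and $jl$ of $B_m(x)$, then
\[
\pth{f,i,c,l,d,j,g}
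\]
is also a barrier, and so belongs to $\ms T$.

If $P = \pth{f,i,a,k,b,j}$, use Proposition~\ref{periodic}(2) to choose $x_l$ with $(jkl),(kil) \in O(x)$. These two triangles of $B_m(x)$ are then marked, so their tail sets belong to $\ms T$. Proposition~\ref{block} now excludes the flip.

If $P = \pth{g,j,b,k,a,i}$, choose $x_l$ with $(ikl),(kjl) \in O(x)$ instead. The edge $g$ has ends $j$ and $m$, so it is not incident to $k$ or $l$. Hence Proposition~\ref{block} applies with $i$ and $j$ interchanged and with $g$ in place of $f$, and again excludes the flip.
\end{proof}

\subsection{Construction of a triangulation}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\ms T$ be the triangulation of $\Pi(H)$ given by Proposition~\ref{construct}. It contains every $\ms C(B_m)$. Consider a barrier $\pth{f,i,a,k,b,j,g}$. Whichever block $f$ belongs to, its label is at least $-4$. So the triangle in \eqref{hook} has label sum at least
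\[
-4 + (x_k - x_j) + (x_i - x_k) = 1,
\]
and its hook $\pth{f,i,a,k,b,j}$ belongs to $\ms T$. Attach the column $g$ by Proposition~\ref{trees}(1). The only point of $\Pi(H)$ joining $g$ to this hook is $(j,g)$, so the barrier belongs to $\ms T$.

Thus $\ms C \subseteq \ms T$, and placing the remaining points of $A$ gives a triangulation of $A$ containing $\ms C$. Placing also extends the head set of a marked triangle to a triangulation of $A$, and by \eqref{halves} this one does not contain $\ms C$. By Lemma~\ref{closed2}, no sequence of flips joins the two.
\end{proof}

\section{Appendix}

\subsection{Proof of Proposition~\ref{trees}}

For part 1, let $F$ be the set of points of $A$ that use only $v$ and vertices of $\sigma$. This is a face of $A$, so $\sigma$ lies in a simplex $\tau \in \ms T$ with $\tau \subseteq F$ that affinely spans $F$. Some point of $F$ uses $v$, so some point $p$ of $\tau$ does. Then $\sigma \cup \{p\} \in \ms T$.

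For part 2, a removed simplex lies in $\ms T_X^+ * \ms L$ but not in $\ms T_X^- * \ms L$, so it contains $X^-$. Conversely, the new triangulation contains $X^+$, so by \eqref{halves} every simplex containing $X^-$ is removed. If $\sigma$ is removed, then $\sigma \cup P \in \ms T$ for some maximal simplex $P$ of $\ms T_X^+$. The matching $X^- \subseteq \sigma$ covers every vertex of $X$. Thus the forest $\sigma \cup P$ has the same vertices as the tree $\sigma$, which forces $P \subseteq \sigma$. \qed

\subsection{Proof of Proposition~\ref{regular}}

The affine functions on $A$ have the form $(i,f) \mapsto y_i - z_f$. So $\sigma$ lies in a cell exactly when the inequalities $y_i - z_f \le \omega(i,f)$, for $(i,f) \in A$, can be solved with equality on $\sigma$. For a given $y$, taking each $z_f$ as small as possible gives the largest set of equalities, which is $C(y)$.

Draw an arc $f \to i$ of length $\omega(i,f)$ for each $(i,f) \in A$, and an arc $i \to f$ of length $-\omega(i,f)$ for each $(i,f) \in \sigma$. By the usual shortest-path criterion for difference inequalities, the system is solvable exactly when no directed cycle has negative length. Such a cycle is precisely a circuit with a heavy half in $\sigma$. Finally, if every circuit has a heavy half, then no cell contains a circuit, so all cells are simplices. \qed

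\subsection{Proof of Proposition~\ref{block}}

Suppose that the flip exists. Its circuit has halves
\[
X^- = \{(i,f),(k,a),(j,b)\}, \qquad X^+ = \{(j,f),(i,a),(k,b)\}.
\]
As in \cite{Liu18}, we start with the tree $\pth{f,i,c,l,d,j} \in \ms T$ and attach four vertices in turn. Each time, sortedness and \eqref{halves} leave only one possible new point.

\begin{enumerate}
\item \emph{Attach the column $e$.} The tree contains $(l,c)$ and $(l,d)$, so sortedness excludes $(i,e)$ and $(j,e)$. The new point is $(l,e)$.

\item \emph{Attach the column $a$.} Sortedness excludes $(l,a)$, because of $(i,c)$. The point $(j,a)$ would complete $\{(i,f),(j,a)\}$, whose opposite half $\{(j,f),(i,a)\}$ lies in $\ms T_X^+ \subseteq \ms T$. The new point is $(i,a)$.

\item \emph{Attach the row $k$.} Sortedness excludes $(k,c)$ and $(k,d)$, because of $(l,e)$, and it excludes $(k,f)$, because of $(i,a)$. The point $(k,e)$ would complete $\{(i,a),(l,c),(k,e)\}$, the head set of the second triangle in the statement. The new point is $(k,a)$.

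\item \emph{Attach the column $b$.} Sortedness excludes $(i,b)$, because of $(k,a)$, and it excludes $(l,b)$, because of $(j,d)$. The point $(k,b)$ would complete $\{(k,b),(l,e),(j,d)\}$, the head set of the first triangle in the statement. The new point is $(j,b)$.
\end{enumerate}

The resulting tree belongs to $\ms T$ and contains $X^-$, but it contains neither $(j,f)$ nor $(k,b)$. This contradicts Proposition~\ref{trees}(2). \qed

\begin{thebibliography}{99}

\bibitem{DRS} J.\ De Loera, J.\ Rambau, F.\ Santos, \emph{Triangulations: Structures for Algorithms and Applications}, Algorithms and Computation in Mathematics, Vol.\ 25, Springer, 2010.

\bibitem{Din23} C.\ Ding, A framework unifying some bijections for graphs and its connection to Lawrence polytopes, arXiv preprint, 2023.

\bibitem{HRS00} B.\ Huber, J.\ Rambau, F.\ Santos, The Cayley trick, lifting subdivisions and the Bohne--Dress theorem on zonotopal tilings, \emph{J.\ Eur.\ Math.\ Soc.} {\bf 2} (2000), 179--198.

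\bibitem{Ken93} R.\ Kenyon, Tiling a polygon with parallelograms, \emph{Algorithmica} {\bf 9} (1993), 382--397.

\bibitem{Liu18} G.\ Liu, A zonotope and a product of two simplices with disconnected flip graphs, \emph{Discrete Comput.\ Geom.} {\bf 59} (2018), 810--842. Statement numbers and bounds refer to arXiv:1605.02366.

\bibitem{Liu20} G.\ Liu, Flip-connectivity of triangulations of the product of a tetrahedron and simplex, \emph{Discrete Comput.\ Geom.} {\bf 63} (2020), 1--30; arXiv:1601.06031.

\bibitem{LiuExt} G.\ Liu, A counterexample to the extension space conjecture for realizable oriented matroids, \emph{J.\ London Math.\ Soc.} {\bf 101} (2020), 175--193; arXiv:1606.05033.

\bibitem{Rei99} V.\ Reiner, The generalized Baues problem, in \emph{New Perspectives in Algebraic Combinatorics}, MSRI Publications, Vol.\ 38, Cambridge University Press, 1999, 293--336.

\bibitem{San02} F.\ Santos, Triangulations of oriented matroids, \emph{Mem.\ Amer.\ Math.\ Soc.} {\bf 156} (2002), no.\ 741.

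\bibitem{San05} F.\ Santos, The Cayley trick and triangulations of products of simplices, in \emph{Integer Points in Polyhedra}, Contemporary Mathematics {\bf 374}, American Mathematical Society, 2005, 151--177.

\bibitem{Zie93} G.M.\ Ziegler, Higher Bruhat orders and cyclic hyperplane arrangements, \emph{Topology} {\bf 32} (1993), 259--279.

\end{thebibliography}
\end{document}
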